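\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\dO}{d_\Omega}

\begin{document}

\title[A short proof of the boundary comparison principle]{A short proof of the boundary comparison principle for $p$-harmonic functions in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:intro}

Two positive harmonic functions which vanish on the same piece of a reasonable boundary are comparable near it. This principle holds in the non-tangentially accessible (NTA) domains of $\R^n$, see \cite{JK}, and it was extended to sub-Laplacians in \cite{CG}. For nonlinear equations progress has been slower. The Euclidean $p$-Laplacian was treated in $C^{1,1}$ domains in \cite{AKSZ}, in Lipschitz domains in \cite{LN}, and very recently in uniform domains by Hara \cite{Ha}.

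This note concerns the Heisenberg group $\Hn$ and the equation
\begin{equation}\label{pharm}
\mathcal L_p u=\sum_{i=1}^{2n}X_i(|Xu|^{p-2}X_iu)=0,\qquad 1<p<\infty.
\end{equation}
Here even smooth domains cause difficulties. Let $\Om$ be a bounded domain of Euclidean class $C^{1,1}$. Fix $\rho\in C^{1,1}(\R^{2n+1})$ with $\Om=\{\rho>0\}$, $\p\Om=\{\rho=0\}$, and $\nabla\rho\ne0$ on $\p\Om$. At points of the \emph{characteristic set}
\[
\Sigma_\Om=\{g\in\p\Om\mid X\rho(g)=0\}
\]
the boundary behaves like the vertex of a cone.

The main theorem of Garofalo and Phuc \cite[Theorem 1.3]{GP} is the comparison
\begin{equation}\label{cp}
C^{-1}\frac{u(A_r(g_0))}{v(A_r(g_0))}\le\frac{u(g)}{v(g)}\le C\frac{u(A_r(g_0))}{v(A_r(g_0))},\qquad g\in\Om\cap B(g_0,r),
\end{equation}
for nonnegative solutions in $\Om\cap B(g_0,6r)$ which vanish on $\p\Om\cap B(g_0,6r)$. Here $g_0\in\p\Om\setminus\Sigma_\Om$, $r<d(g_0,\Sigma_\Om)/M$, and $A_r(g_0)$ is a corkscrew point. They deduce it from linear decay at the boundary. The hard half is the estimate from below \cite[Theorem 1.2]{GP}, which rests on a long construction of tangent gauge balls and quasi-segments. They leave open whether \eqref{cp} holds on $\Sigma_\Om$. Domains well approximated by non-characteristic hyperplanes were later studied by Nystr\"om \cite{Ny}.

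We prove \eqref{cp} directly, with two test functions and one Moser iteration. The argument does not distinguish characteristic points from the others.

\begin{thrm}[Boundary comparison principle]\label{T:cp}
Let $\Om\subset\Hn$ be a bounded $C^{1,1}$ domain and $1<p<\infty$. There exist $K\ge6$, $M>1$ and $R_0>0$, depending only on $\Om$, and $C=C(n,\Om,p)$, with the following property. Let $g_0\in\p\Om$, and suppose that either
\begin{itemize}
\item[(i)] $0<r<R_0$, and $u,v\ge0$ are $p$-harmonic in $\Om\cap B(g_0,Kr)$; or
\item[(ii)] $0<r<|X\rho(g_0)|/M$, and $u,v\ge0$ are $p$-harmonic in $\Om\cap B(g_0,6r)$.
\end{itemize}
If $u,v$ vanish continuously on $\p\Om\cap B(g_0,2r)$ and are positive at $A_r(g_0)$, then \eqref{cp} holds. In case {\rm(i)} it suffices that $\Om$ be NTA.
\end{thrm}

Linear decay is not needed for this result, but it follows from the same estimate.

\begin{thrm}\label{T:lin}
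Let $\Om\subset\Hn$ be a bounded $C^{1,1}$ domain, $g_0\in\p\Om\setminus\Sigma_\Om$ and $0<r<|X\rho(g_0)|/M$. Let $u\ge0$ be $p$-harmonic in $\Om\cap B(g_0,6r)$ and positive at $A_r(g_0)$. Then, with $C=C(n,\Om,p)$,
\begin{equation}\label{eb}
\frac{u(g)}{u(A_r(g_0))}\ge C^{-1}\frac{d(g,\p\Om)}{r},\qquad g\in\Om\cap B(g_0,r).
\end{equation}
If $u$ also vanishes continuously on $\p\Om\cap B(g_0,2r)$, then the left-hand side is at most $C\,d(g,\p\Om)/r$.
\end{thrm}

These statements differ from those of \cite{GP} in one respect, and the change is necessary. \emph{Read literally, Theorems 1.2 and 1.3 of \cite{GP} are false.} Near $\Sigma_\Om$ the tangent balls constructed there have radii of order at most $|X\rho(g_0)|$, which can be much smaller than $d(g_0,\Sigma_\Om)$. In Section \ref{S:ex} we give smooth domains for which, whatever $M$ is, the condition $r<d(g_0,\Sigma_\Om)/M$ implies neither \eqref{eb}, nor \eqref{cp} for solutions defined only in $\Om\cap B(g_0,6r)$.

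Theorem \ref{T:cp} contains both natural corrections. Case (i) changes only the number $6$. It keeps a uniform constant and removes every restriction involving $\Sigma_\Om$, so it also answers the question left open in \cite{GP}. Case (ii) and Theorem \ref{T:lin} keep the number $6$. They give the two theorems of \cite{GP} word for word whenever $|X\rho|\ge c\,d(\cdot,\Sigma_\Om)$ on $\p\Om$. In an arbitrary $C^{1,1}$ domain they give them for $g_0$ in any compact subset of $\p\Om\setminus\Sigma_\Om$, with $M$, but not $C$, depending on that subset. The results of \cite{GP} under an outer ball condition (Theorems 1.1 and 1.4 there) already have short proofs, and we neither use nor revisit them.

The key step is Lemma \ref{L:cacc}. We use $v^{1-s}$ as a cut-off function in the Caccioppoli inequality for $u^s$, and $u^s$ as a cut-off function in the one for $v^{1-s}$. The product of the two constants is less than one. Hence $u^sv^{1-s}$ satisfies a Caccioppoli inequality of its own, and letting $s\to\infty$ in Moser's scheme bounds $u/v$.

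The closest earlier work is Hara's Euclidean theorem \cite{Ha}, whose overall plan we share. One estimates $u/v$ in the measure $v^p\,dg$, and obtains a Sobolev inequality for this measure from H\"older's inequality and the integrability of a small negative power of $v$. Hara then runs a De Giorgi iteration over levels and radii, based on a Hardy inequality for $\nabla\log v$ and on an identity linking three levels of the quotient. A separate local boundedness theorem and an interpolation over radii complete his proof. Here Lemma \ref{L:cacc} and a single iteration on a fixed ball replace all of these steps. His method, on the other hand, covers general homogeneous monotone operators, which we do not consider.

The remaining tools are known. Testing with powers and iterating go back to Moser \cite{Mo} and Serrin \cite{Se}, and absorbing a power of the cut-off into the unknown is a standard device. For $p=2$ the weight $v^2$ is that of Doob's transform, see \cite{GS}. Lemma \ref{L:nta} is the usual chain and boundary layer argument, as in \cite{AS} and \cite[Section 2]{Ha}, and the barriers used for Theorem \ref{T:lin} are of Hopf's exponential type.

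\section{Preliminaries}\label{S:prelim}

We write the points of $\Hn=\R^{2n}\times\R$ as $g=(z,t)=(x,y,t)$. The group law is
\[
gg'=\Big(z+z',\ t+t'+\tfrac12\big(\langle x,y'\rangle-\langle x',y\rangle\big)\Big),
\]
with identity $e=(0,0)$. The horizontal gradient $Xu=(X_1u,\dots,X_{2n}u)$ is formed with the left-invariant fields
\[
X_i=\p_{x_i}-\frac{y_i}2\p_t,\qquad X_{n+i}=\p_{y_i}+\frac{x_i}2\p_t,\qquad i=1,\dots,n.
\]
The gauge distance is $d(g,g')=N(g^{-1}g')$, where $N(z,t)=(|z|^4+16t^2)^{1/4}$. It is a left-invariant metric, equivalent to the Carnot--Carath\'eodory metric, and homogeneous of degree one under $\delta_r(z,t)=(rz,r^2t)$. Its balls $B(g,R)$ are convex subsets of $\R^{2n+1}$ of measure $c_nR^Q$, where $Q=2n+2$. We put $B_R=B(e,R)$ and $\dO(g)=d(g,\p\Om)$. Norms $\|\cdot\|_q$ refer to Lebesgue measure.

Let $W^{1,p}_H$ be the space of $\phi\in L^p$ with $X\phi\in L^p$. We use the Sobolev inequality of \cite{Fo} in the following form, which for $p\ge Q$ follows from the case $p<Q$ by H\"older's inequality. There are $\kappa>1$ and $C$, depending on $n$ and $p$, such that
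\begin{equation}\label{sob}
\|\phi\|_{\kappa p}\le C\|X\phi\|_p\quad\text{for all $\phi\in W^{1,p}_H$ with compact support in $B_2$.}
\end{equation}

\section{$p$-Harmonic functions}\label{S:pharm}

Let $D\subset\Hn$ be open. A continuous $u\in W^{1,p}_{H,loc}(D)$ is a \emph{subsolution} of \eqref{pharm} if
\[
\int_D|Xu|^{p-2}\langle Xu,X\phi\rangle\,dg\le0
\]
for all nonnegative $\phi\in W^{1,p}_H$ with compact support in $D$. It is a \emph{supersolution} if $-u$ is a subsolution, and \emph{$p$-harmonic} if it is both. We recall the interior Harnack inequality.

\begin{thrm}[\cite{CDG}]\label{T:H}
Let $E$ be a compact connected subset of an open set $U\subset\Hn$. There is $C=C(n,p,E,U)$ such that $\max_Eu\le C\min_Eu$ for every nonnegative $p$-harmonic $u$ in $U$.
\end{thrm}

Left translations, dilations and unitary rotations of $z$ preserve \eqref{pharm}. Applying them to the pair $(E,U)$ therefore leaves $C$ unchanged.

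The next two results contain all the analysis in the proof of Theorem \ref{T:cp}. They require no regularity of $D$.

\begin{lemma}\label{L:cacc}
Let $u$ be a subsolution and $v>0$ a supersolution in $D$. Let $0\le\eta\in C^1(\Hn)$ be such that $\eta u_+$ has compact support in $D$. Then for $s\ge2$ the function $W=u_+^sv^{1-s}$ satisfies
\[
\|X(\eta W)\|_p\le C(p)\,s^2\,\|WX\eta\|_p.
\]
\end{lemma}

\begin{proof}
Put $q=ps$, and consider the finite quantities
\[
a=\|\eta\,u_+^{s-1}v^{1-s}Xu\|_p,\qquad b=\|\eta\,u_+^sv^{-s}Xv\|_p,\qquad c=\|WX\eta\|_p.
\]
Test the inequality for $u$ with $\eta^pu_+^{q-p+1}v^{p-q}$, and the one for $v$ with $\eta^pu_+^qv^{1-q}$. The product rule and H\"older's inequality give
\begin{align*}
(q-p+1)\,a^p&\le(q-p)\,a^{p-1}b+p\,a^{p-1}c,\\
(q-1)\,b^p&\le q\,b^{p-1}a+p\,b^{p-1}c.
\end{align*}
Hence
\[
(q-p+1)\,a\le(q-p)\,b+pc,\qquad (q-1)\,b\le qa+pc.
\]
Since $(q-p+1)(q-1)-q(q-p)=p-1>0$, we can eliminate either unknown, and we find $a,b\le\frac{2pq}{p-1}\,c$. Finally, $\|X(\eta W)\|_p\le sa+(s-1)b+c$.
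\end{proof}

\begin{prop}\label{P:main}
Let $D\subset B_2$ be open. Let $u\ge0$ be a subsolution in $D$ which tends to zero at every point of $\p D\cap B_2$, and let $v>0$ be a supersolution in $D$. Suppose that
\[
\int_D(u^\theta+v^{-\theta})\,dg\le L
\]
for some $0<\theta\le1$. Then $u\le Cv$ in $D\cap B_1$, where $C=C(n,p,\theta,L)$.
\end{prop}

\begin{proof}
Testing with $(1+v)^{2-2p}\phi$ shows that $V=v/(1+v)$ is a supersolution. Since $V\le v$ and $V^{-\theta}\le1+v^{-\theta}$, we may replace $v$ by $V$ and $L$ by $L+|B_2|$. Thus we assume $v\le1$.

Define $\chi$ and $\sigma$ in terms of a parameter $\gamma>1$ by
\[
\frac1\chi=1-\frac1\gamma,\qquad\frac1\sigma=\frac1{\chi p}-\frac1{\kappa p}.
\]
As $\gamma\to\infty$ we have $\sigma\to\kappa p/(\kappa-1)$, so we can fix $\gamma$ with $0<\sigma\le\gamma\theta$. Then $\|v^{-1/\gamma}\|_{\sigma}^\sigma\le L$. Fix also $\zeta\in C_0^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and let $k=2\gamma p/\theta$. For $\epsilon>0$ set
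\[
f=\zeta^k\,\frac{(u-\epsilon)_+}{v},\qquad d\mu=\zeta^{-\gamma p}v^p\,dg\quad\text{on }D\cap\{\zeta>0\}.
\]
By the boundary condition, $f$ has compact support in $D$. It is continuous, so $S=\sup f$ is finite.

Apply Lemma \ref{L:cacc} to $u-\epsilon$ and $v$, with $\eta=\zeta^{ks-\gamma+1}$. We have
\[
\eta W=\zeta^{1-\gamma}vf^s,\qquad W|X\eta|\le Cs\,\zeta^{-\gamma}vf^s.
\]
H\"older's inequality, \eqref{sob} and the lemma yield
\[
\|f^s\|_{L^{\chi p}(\mu)}=\|\eta Wv^{-1/\gamma}\|_{\chi p}\le C\|\eta W\|_{\kappa p}\le Cs^2\|WX\eta\|_p\le Cs^3\|f^s\|_{L^p(\mu)}.
\]
In other words, $\|f\|_{L^{\chi sp}(\mu)}\le(Cs^3)^{1/s}\|f\|_{L^{sp}(\mu)}$. We use this for $s=2\chi^j$, $j=0,1,\dots$. The product of the constants converges, and so $S\le C\|f\|_{L^{2p}(\mu)}$. Since $k\theta/2=\gamma p$ and $v\le1$, it follows that
\[
S^{2p}\le CS^{2p-\theta/2}\int f^{\theta/2}\,d\mu\le CS^{2p-\theta/2}\int_D\Big(\frac uv\Big)^{\theta/2}dg\le CL\,S^{2p-\theta/2}.
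\]
Thus $S\le C$, independently of $\epsilon$. Let $\epsilon\to0$.
\end{proof}

\section{NTA domains}\label{S:nta}

It remains to check the integrability hypothesis of Proposition \ref{P:main}.

\begin{dfn}\label{D:nta}
A bounded domain $\Om$ is \emph{NTA} if there are $M_0>1$ and $R_0>0$ such that:
\begin{itemize}
\item[(a)] for $g_0\in\p\Om$ and $0<r\le R_0$ there is a \emph{corkscrew point} $A_r(g_0)\in\Om$ with $d(A_r(g_0),g_0)\le r$ and $\dO(A_r(g_0))>r/M_0$;
\item[(b)] the complement of $\Om$ also satisfies {\rm(a)};
\item[(c)] any $g,g'\in\Om$ with $d(g,g')<\Lambda\min\{\dO(g),\dO(g')\}$ are joined by a chain of balls $B(g_i,r_i)\subset\Om$, each meeting the next, with $r_i/M_0<d(B(g_i,r_i),\p\Om)<M_0r_i$. The number of balls is bounded in terms of $\Lambda$.
\end{itemize}
\end{dfn}

\begin{thrm}[\cite{MM}]\label{T:MM}
Bounded Euclidean $C^{1,1}$ domains in $\Hn$ are NTA.
\end{thrm}

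Given $g_0\in\p\Om$ and $0<r<R_0$, we change variables by $g\mapsto g_0\delta_rg$. This preserves the equation, the constant $M_0$ and the bounds in (c). From now on, therefore,
\[
g_0=e,\qquad r=1<R_0,\qquad A=A_1(e),\qquad D=\Om\cap B_2.
\]
If $g\in D$, then $\dO(g)<2$, and the boundary points nearest to $g$ lie in $B_4$.

\begin{lemma}\label{L:nta}
There are $\alpha>0$ and $K\ge6$, depending only on $n$ and the NTA constants, and $\beta,C>0$, depending also on $p$, such that
\begin{equation}\label{layer}
\int_D\dO^{-\alpha}\,dg\le C,
\end{equation}
and every nonnegative $p$-harmonic $u$ in $\Om\cap B_K$ satisfies
\begin{equation}\label{chain}
C^{-1}\dO^{\beta}\,u(A)\le u\le C\dO^{-\beta}\,u(A)\quad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\p\Om\cap B_4$ and $E_\tau=\{g\mid d(g,F)<\tau\}$. For $0<\tau\le1$ choose a maximal set of points $g_i\in F$ with mutual distances at least $4\tau$. The balls $B(g_i,6\tau)$ cover $E_{2\tau}$. The balls $B(A_\tau(g_i),\tau/(2M_0))$ are disjoint and lie in $E_{2\tau}\setminus E_{\tau/(2M_0)}$. Hence
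\[
|E_{\tau/(2M_0)}|\le\big(1-(12M_0)^{-Q}\big)|E_{2\tau}|.
\]
Since $E_2\subset B_6$, this gives $|E_\tau|\le C\tau^{2\alpha}$ for $\tau\le2$ and some $\alpha>0$. As $\dO=d(\cdot,F)$ in $D$, \eqref{layer} follows.

Given $g\in D$, let $\bar g$ be a nearest boundary point, and choose $j\ge0$ with $2^{-j}\le\dO(g)<2^{1-j}$. Consecutive points in the list
\[
A,\ A_1(\bar g),\ A_{1/2}(\bar g),\ \dots,\ A_{2^{-j}}(\bar g),\ g
\]
satisfy (c) with $\Lambda=6M_0$. So $A$ and $g$ are joined by at most $C(j+2)$ balls $B(g_i,r_i)$, each lying in $\Om$ together with its $r_i/M_0$-neighborhood. The listed points belong to $B_5$ and have $\dO<2$, and intersecting balls in (c) have comparable radii. Since each of the $j+2$ chains has bounded length, all the neighborhoods lie in a fixed ball $B_K$. Applying Theorem \ref{T:H} to each ball we obtain \eqref{chain}.
\end{proof}

\section{Non-characteristic segments}\label{S:seg}

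This section is needed only for case (ii) of Theorem \ref{T:cp} and for Theorem \ref{T:lin}. Let $\Om$ be $C^{1,1}$ and, in the original variables, let $r<|X\rho(g_0)|/M$. For large $M$ this forces $r<\min\{1,R_0\}$. The rescaled domain is $\{\psi>0\}$, where
\[
\psi(g)=\frac{\rho(g_0\delta_rg)}{r\,|X\rho(g_0)|}.
\]
We have $\psi(e)=0$, and $\omega=X\psi(e)$ is a unit vector. On bounded sets $X\rho$ is Lipschitz for the Euclidean distance, and hence for $d$. Therefore, on any fixed ball, $X\psi$ is $d$-Lipschitz with constant $O(1/M)$. So $\psi-\langle\omega,z\rangle$ has horizontal gradient $O(1/M)$, and integration along horizontal curves shows that it too is $d$-Lipschitz with constant $O(1/M)$. We fix $M=M(\Om)$ so large that in $B_6$
\begin{equation}\label{flat}
\begin{gathered}
|X_iX_j\psi|\le1\ \text{a.e.},\qquad|X\psi-\omega|\le\tfrac14,\\
|\psi-\langle\omega,z\rangle|\le\tfrac14,\qquad|\psi(g)-\psi(g')|\le2d(g,g').
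\end{gathered}
\end{equation}

\begin{lemma}\label{L:seg}
In this situation $\frac34\dO\le\psi\le2\dO$ in $D$. Moreover, \eqref{chain} holds, possibly with larger $\beta$ and $C$, for every nonnegative $p$-harmonic $u$ in $\Om\cap B_6$.
\end{lemma}

\begin{proof}
The boundary points nearest to a point of $\Om\cap B_3$ lie in $B_6$, so $\psi\le2\dO$ in $\Om\cap B_3$. For $g\in D$ consider the segment $g_\tau=g\cdot(\tau\omega,0)$, $|\tau|\le3$. It lies in $B_5$, and
\[
d(g_\tau,g_{\tau'})=|\tau-\tau'|,\qquad\frac d{d\tau}\psi(g_\tau)=\langle X\psi(g_\tau),\omega\rangle\ge\frac34.
\]
Since $\psi(g)\le\frac94$, the segment meets $\p\Om$ at some $\tau\in[-\frac43\psi(g),0]$. This proves $\frac34\dO(g)\le\psi(g)$.

For $0\le\tau\le1$ we have $g_\tau\in\Om\cap B_3$ and
\[
\dO(g_\tau)\ge\tfrac12\psi(g_\tau)\ge\tfrac38(\dO(g)+\tau).
\]
The ball with center $g_\tau$ and this last radius lies in $\Om\cap B_6$. Theorem \ref{T:H} on the ball of half the radius lets us advance along the segment until $\dO(g)+\tau$ has grown by the factor $19/16$. We thus pass from $g$ to $g_1$ in at most $C\log(4/\dO(g))$ steps, each changing $u$ by a bounded factor. By \eqref{flat},
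\[
g_1\in E=\overline{B_3}\cap\{\langle\omega,z\rangle\ge\tfrac34\}\subset U=B_6\cap\{\langle\omega,z\rangle>\tfrac14\}\subset\Om.
\]
In the same way we pass from $A$ to a point of $E$ in a bounded number of steps. The set $E$ is convex, and up to a unitary rotation the pair $(E,U)$ does not depend on $\omega$. One more use of Theorem \ref{T:H} gives \eqref{chain}.
\end{proof}

\section{Proof of Theorems \ref{T:cp} and \ref{T:lin}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:cp}]
Rescale as in Section \ref{S:nta}, and normalize $u(A)=v(A)=1$. Both functions satisfy \eqref{chain}, by Lemma \ref{L:nta} in case (i) and by Lemma \ref{L:seg} in case (ii). In particular they are positive in $D$. With $\theta=\min\{1,\alpha/\beta\}$, \eqref{layer} gives
\begin{equation}\label{int}
\int_D(u^\theta+u^{-\theta})\,dg\le C,
\end{equation}
and likewise for $v$. Proposition \ref{P:main}, applied to the pairs $(u,v)$ and $(v,u)$, yields $C^{-1}\le u/v\le C$ in $\Om\cap B_1$. This is \eqref{cp}.
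\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lin}]
Rescale and normalize as before. The proof of \eqref{int} did not use boundary values, so \eqref{int} still holds. The functions $w_\pm=\pm(\exp(\pm\lambda\psi)-1)$, $\lambda>0$, satisfy
\[
\mathcal L_pw_\pm=\big(\lambda\exp(\pm\lambda\psi)\big)^{p-1}\big(\mathcal L_p\psi\pm\lambda(p-1)|X\psi|^p\big)\quad\text{in }D.
\]
This holds a.e.\ and weakly, because $|X\psi|^{p-2}X\psi$ is locally Lipschitz. By \eqref{flat}, $|X\psi|\ge\frac34$ and $|\mathcal L_p\psi|\le C(n,p)$. Hence, for a suitable $\lambda=\lambda(n,p)$, $w_+$ is a subsolution and $w_-$ is a supersolution. Both are comparable to $\dO$ in $D$, by Lemma \ref{L:seg}. Proposition \ref{P:main} for the pair $(w_+,u)$ gives $\dO\le Cu$ in $\Om\cap B_1$. If $u$ vanishes on $\p\Om\cap B_2$, then in view of \eqref{layer} the proposition also applies to $(u,w_-)$, with exponent $\min\{\theta,\alpha\}$, and gives $u\le C\dO$ there.
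\end{proof}

\section{Degenerate characteristic points}\label{S:ex}

We finally show that $|X\rho(g_0)|$ cannot be replaced by $d(g_0,\Sigma_\Om)$ in Theorem \ref{T:cp}(ii) or in Theorem \ref{T:lin}. In $\mathbb H^1$, for a constant $m\ge0$, let
\[
P=t-\frac{xy}2+my^2+3x^2y-y^3.
\]
Since $(x,y,t)\mapsto(x,y,P)$ is a diffeomorphism, there is a bounded smooth domain $\Om\subset\{P>0\}$ which coincides with $\{P>0\}$ near $e$. From
\[
X_1P=y(6x-1),\qquad X_2P=2my+3x^2-3y^2
\]
we see that $e$ is an isolated point of $\Sigma_\Om$. For small $s>0$ we rescale about $h_s=(s,0,0)\in\p\Om$ with $r=s^{3/2}$. On any fixed bounded set, for small $s$, the rescaled domain $\Om_s$ is given by $P_s>0$, where
\begin{align*}
P_s(g)=r^{-2}P(h_s\delta_rg)&=t-\frac{xy}2+my^2+y\Big(\frac{3(s+rx)^2}r-ry^2\Big)\\
&=t-\frac{xy}2+my^2+O(\sqrt s).
\end{align*}
The rescaled characteristic set is at distance $s^{-1/2}$ from $e$. So, for any given $M$, the condition $r<d(g_0,\Sigma_\Om)/M$ holds in both examples below once $s$ is small. We describe them in the rescaled variables.

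\medskip

\noindent\textbf{1) Failure of \eqref{cp} with the factor $6$.} Take $m=256$ and any $p$. Let $g_0=(0,\frac14,t_s)\in\p\Om_s$, where $t_s=-16+O(\sqrt s)$. In $B(g_0,6)$ we have $t<t_s+10<0$, while $P_s=t$ on the plane $y=0$. Hence this plane does not meet $\Om_s\cap B(g_0,6)$. On the other hand, both points $(0,\pm\frac12,t_s)$ belong to $\Om_s\cap B(g_0,1)$, since $P_s=48+O(\sqrt s)$ there.

Let $v$ solve the Dirichlet problem for \eqref{pharm} in $\Om_s$, with a smooth nonnegative datum which vanishes on $\p\Om_s\cap B(g_0,6)$ but not on all of $\p\Om_s$. In a domain satisfying Definition \ref{D:nta}(b) such a solution attains its datum continuously, see \cite{D}, and $v>0$ by Theorem \ref{T:H}. In $\Om_s\cap B(g_0,6)$ put $u=\Lambda v$ where $y>0$, and $u=v$ where $y<0$. Then $u$ is positive and $p$-harmonic, and vanishes on $\p\Om_s\cap B(g_0,6)$. Now \eqref{cp} would imply $\Lambda\le C^2$, although $\Lambda>0$ is arbitrary.

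\medskip

\noindent\textbf{2) Failure of \eqref{eb}.} Take $m=0$, $p=2$ and $g_0=e$. Since $(X_1^2+X_2^2)P=6y-6y=0$, the function $u=P_s$ is positive and harmonic in all of $\Om_s$. The ball $B(A,1/M_0)\subset\Om_s$ contains $A-(0,0,1/(5M_0^2))$, and $\p_tu=1$. So $u(A)\ge1/(5M_0^2)$.

Fix $0<\tau<\frac12$ and let $g=(0,0,\tau^2)\in B_1$. In $B(g,\tau)$ we have $t-xy/2>\tau^2/2$, so $d(g,\p\Om_s)\ge\tau$ for small $s$. But $u(g)=\tau^2$. Thus \eqref{eb} would give $1\le5CM_0^2\tau$, which is false for small $\tau$.

\end{document}
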